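\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,mathrsfs}
\usepackage{hyperref}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\large\bfseries}{\thesubsection}{1em}{}
\titleformat{\subsubsection}[runin]{\normalfont\large\bfseries}{\thesubsubsection}{1em}{}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem*{thmintro}{Theorem}
\newtheorem{applem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{subsubsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Zp}{{\mathbb Z}_p}
\newcommand{\Qp}{{\mathbb Q}_p}
\newcommand{\Qb}{\overline{\mathbb Q}}
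\newcommand{\Qpb}{\overline{\mathbb Q}_p}
\newcommand{\Fpb}{\overline{\mathbb F}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\sS}{\mathscr S}
\newcommand{\dS}{\mathbb S}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Gsc}{G^{\mathrm{sc}}}
\newcommand{\nr}{\mathrm{ur}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}

\begin{document}

\title{A short proof of the non-emptiness of Newton strata of Shimura varieties of Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D.~U.~Lee proved that, for a Shimura datum unramified at $p$, every $F$-isocrystal allowed by Mazur's inequality comes from a special point with unramified torus. For data of Hodge type it follows that all Newton strata are non-empty. We give a short proof of this theorem. The converse to Mazur's inequality, which was the main local input, is replaced by an induction of a few lines in a Euclidean space. The global step needs no duality theorem, and the Newton point of the reduction is read off from the Shimura--Taniyama formula.
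\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be a prime. An abelian variety over $\Fpb$ has a symmetric Newton polygon with slopes in $[0,1]$, and Manin asked whether all such polygons occur. They do, and examples come from reducing abelian varieties with complex multiplication: the slopes of the reduction are determined by the CM type, so one only has to choose the CM type well. This article is about the same problem for Shimura varieties of Hodge type.

Let $(G,X)$ be a Shimura datum with $G_{\Qp}$ unramified, and let $K_p\subset G(\Qp)$ be hyperspecial. If the datum is of Hodge type, the Shimura variety of level $K=K_pK^p$ has an integral canonical model $\sS_K$. Each point of $\sS_K(\Fpb)$ then has an $F$-isocrystal with $G_{\Qp}$-structure, which belongs to a finite set $B(G_{\Qp},X)$ defined by Kottwitz. The points with a given isocrystal form a \emph{Newton stratum}. Fargues \cite{Far04} and Rapoport \cite{Rap05} conjectured that each element of $B(G_{\Qp},X)$ occurs. Lee proved this in the following precise form \cite[Thm.~4.3.1]{Lee16}.

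\begin{thmintro}[Thm.~\ref{thm:main}]
Let $(G,X)$ be any Shimura datum with $G_{\Qp}$ unramified. Fix a hyperspecial subgroup $K_p\subset G(\Qp)$ and an embedding $\iota_p:\Qb\hookrightarrow\Qpb$. Given $[b]\in B(G_{\Qp},X)$, one can find a maximal $\Q$-torus $T\subset G$ and an $h\in X$ factoring through $T_\R$ such that $T_{\Qp}$ is unramified, its hyperspecial subgroup lies in $K_p$, and $\mu_h^{-1}(p)\in[b]$.

If $(G,X)$ is of Hodge type, then each of the points $[h,g_f]$, $g_f\in G(\A_f)$, has good reduction at $\iota_p$, and its reduction has $F$-isocrystal $[b]$.
\end{thmintro}

Non-emptiness for PEL-type varieties was obtained earlier by Viehmann and Wedhorn \cite{VW13}. Kisin, Madapusi Pera and Shin \cite{KMS22} proved it for Hodge-type data that are only quasi-split at $p$. Madapusi and Youcis \cite[Thm.~8.2.2]{MY26} recently proved it for all integral canonical models in their sense. These last two works also proceed by reducing special points. For the basic stratum there is a short argument \cite[Lem.~7.2.8]{XZ17}, because an elliptic torus with any choice of $h$ will do.

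For a general $[b]$ one must find the right Weyl conjugate of the Hodge cocharacter, and this is the main difficulty. The known route has two stages. First, the converse to Mazur's inequality gives a point on an affine Deligne--Lusztig variety. This is a theorem of Wintenberger \cite{Win05}. Other proofs were given by Gashi \cite{Gas10}, using the numbers game and folding of root systems, and by He \cite{He16}, using closure relations in loop groups. Second, the cocharacter is extracted from that point by an argument of Langlands and Rapoport \cite[Lem.~5.11]{LR87} or one of its variants, which involve the Iwasawa and Cartan decompositions and the Satake transform.

Our proof needs neither stage. Let $\nu$ be the Newton point of $[b]$, and let $\pi$ be the average over the group generated by Frobenius and the simple reflections fixing $\nu$. If $\mu$ is the dominant conjugate of $\mu_h^{-1}$, then $\pi(\mu)-\nu$ is a sum of projections of simple coroots. A reflection applied to $\mu$ removes one term of this sum, and after finitely many reflections we reach a conjugate $\lambda$ of $\mu$ with $\pi(\lambda)=\nu$ (Lemma~\ref{lem:descent}). This induction is an averaged version of the textbook proof that a saturated set of weights contains every dominant weight below its highest weight \cite[13.4, Lem.~B]{Hum72}. We have not found the averaged version in the literature. The torus is then given by a twisted Coxeter element \cite[\S7]{Spr74}, as in the appendix of \cite{Lee16}. Wintenberger's theorem for unramified groups and minuscule cocharacters comes out as a consequence (Remark~\ref{rem:Mazur}).

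The rest of the proof follows known lines, with two shortcuts. To pass from $\Qp$ to $\Q$ we use the twisting argument of \cite[Lem.~5.12]{LR87}, as Lee does. We obtain the cocycle it requires by corestriction from a real number field, so that no auxiliary prime and no Tate--Nakayama duality are needed. For the reduction of a special point we compute only the Newton point, which replaces the Tannakian analysis of crystalline representations in \cite{Lee16} by the Shimura--Taniyama formula.

The first assertion of the theorem is thus deduced from Kottwitz's classification of isocrystals, Lang's theorem, and the Hasse principle and weak approximation for simply connected groups. The second uses in addition the construction of the Newton stratification and the classical theory of complex multiplication. As an application we recover Lee's criterion for the existence of ordinary points (Corollary~\ref{cor:ordinary}). We do not discuss Kottwitz triples, which give a second proof of non-emptiness in \cite{Lee16}.

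Section 2 states the facts on isocrystals that we use. Section 3 recalls the Newton stratification and determines the Newton point of the reduction of a special point. Section 4 contains the global step, the local step and the proof of the theorem. The appendix proves the property of twisted Coxeter elements used in the local step.

\medskip
\noindent\textbf{Notations}

We regard $\Qb$ as a subfield of $\C$ and write $\iota$ for complex conjugation. The embedding $\iota_p:\Qb\hookrightarrow\Qpb$ is fixed throughout. It identifies the cocharacters of a $\Q$-torus over $\Qb$ and over $\Qpb$. Put $\Gamma(p)=\Gal(\Qpb/\Qp)$. Let $L$ be the completion of $\Qp^{\nr}$, with ring of integers $\cO_L$, Frobenius $\sigma$ and algebraic closure $\overline L\supset\Qpb$. For a $\Qp$-torus $T$ and $v\in X_*(T)_\R$, the mean of the $\Gamma(p)$-orbit of $v$ is denoted by $v^\diamond$. Reductive groups are connected, and $\Gsc$ is the simply connected cover of the derived group of $G$. It acts on $G$ by conjugation.

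\section{$F$-isocrystals for unramified groups}

In this section $\cG$ is a reductive group scheme over $\Zp$ with generic fibre $G$.

\subsection{Root data}\label{ss:roots}
By Lang's theorem and Hensel's lemma, $\cG$ has a Borel subgroup over $\Zp$ containing a maximal torus $\mathcal T_0$ over $\Zp$. The generic fibre $T_0$ of this torus splits over $L$. Let $\Delta$ be the set of simple roots, $\Omega$ the absolute Weyl group, and $V=X_*(T_0)_\R$. The group $\Gamma(p)$ acts on $V$ through $\sigma$, which permutes $\Delta$.

The subgroup $\widetilde\Omega\subset\mathrm{GL}(V)$ generated by $\Omega$ and $\sigma$ is finite and permutes the coroots. Fix an $\widetilde\Omega$-invariant inner product $(\ ,\ )$ on $V$. The reflection $s_\alpha(v)=v-\langle\alpha,v\rangle\alpha^\vee$ attached to a root $\alpha$ is orthogonal, so $(v,\alpha^\vee)$ and $\langle\alpha,v\rangle$ have the same sign. For a subgroup $H\subset\widetilde\Omega$, the operator
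\[
\pi_H=\frac1{|H|}\sum_{\eta\in H}\eta
\]
is the orthogonal projection onto $V^H$. Its kernel is the sum of the spaces $(1-\eta)V$, where $\eta$ runs through any set of generators of $H$. A cocharacter $\lambda$ is \emph{minuscule} if $|\langle\alpha,\lambda\rangle|\le1$ for all roots $\alpha$.

\subsection{The Newton and Kottwitz maps}\label{ss:BG}
Let $B(G)$ be the set of classes $[b]=\{gb\sigma(g)^{-1}:g\in G(L)\}$ in $G(L)$. Kottwitz attaches to $b\in G(L)$ a rational cocharacter $\nu_b$ of $G_L$ and an element $\kappa_G(b)\in\pi_1(G)_{\Gamma(p)}$, where $\pi_1(G)$ is the quotient of $X_*(T_0)$ by the coroot lattice. Both are functorial in $G$, and $\kappa_G(b)$ depends only on $[b]$. In a representation of $G$, the cocharacter $\nu_b$ gives the slope grading of $b\sigma$. We use the following properties; see \cite[\S\S2, 4]{Kot85} and \cite[Thms.~1.8, 1.15]{RR96} for the first three and \cite[4.13]{Kot97} for the last.

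\begin{itemize}
\item[(K1)] One has $\nu_{gb\sigma(g)^{-1}}=\Int(g)\nu_b$ and $\nu_b=\Int(b)\sigma(\nu_b)$. Thus $\nu_b$ is $G(L)$-conjugate to a unique dominant element of $V$. This element is fixed by $\sigma$ and is called the \emph{Newton point} of $[b]$.
\item[(K2)] If $T$ is an unramified torus and $\lambda\in X_*(T)$, then $\nu_{\lambda(p)}=\lambda^\diamond$, and $\kappa_T(\lambda(p))$ is the class of $\lambda$.
\item[(K3)] The Newton point of $[b]$ and $\kappa_G(b)$ have the same image in $\pi_1(G)_{\Gamma(p)}\otimes\R$.
\item[(K4)] A class $[b]$ is determined by its Newton point together with $\kappa_G(b)$.
\end{itemize}

For a dominant $\mu\in X_*(T_0)$, let $\mu^\natural$ be its image in $\pi_1(G)_{\Gamma(p)}$. By definition, a class $[b]$ with Newton point $\nu$ lies in $B(G,\mu)$ if
\[
\kappa_G(b)=\mu^\natural\qquad\text{and}\qquad \mu^\diamond-\nu\in\sum_{\alpha\in\Delta}\R_{\ge0}\,\alpha^\vee .
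\]

\section{Newton stratification and reduction of special points}

Let $(G,X)$ be a Shimura datum. For $h:\dS\to G_\R$ in $X$, put $\mu_h(z)=h_\C(z,1)$. Following the sign convention of \cite{Lee16}, let $c(G,X)$ be the conjugacy class of $\mu_h^{-1}$. It is minuscule by Deligne's axioms. A \emph{special sub-datum} is a pair $(T,h)$, where $T$ is a maximal $\Q$-torus of $G$ and $h\in X$ factors through $T_\R$.

Suppose that $K_p=\cG(\Zp)$ for a reductive model $\cG$ of $G_{\Qp}$. Through $\iota_p$, the class $c(G,X)$ has a dominant representative $\mu\in X_*(T_0)$, and we set $B(G_{\Qp},X)=B(G_{\Qp},\mu)$. Let $\wp$ be the prime of the reflex field $E$ induced by $\iota_p$.

\subsection{The integral model and its Newton strata}\label{ss:model}
For the rest of this section $(G,X)$ is of Hodge type. Fix a symplectic embedding $G\hookrightarrow\mathrm{GSp}(W,\psi)$ of Shimura data, and tensors $(s_i)$ on $W$ whose stabilizer in $\mathrm{GL}(W)$ is $G$. Let $K=K_pK^p$ with $K^p$ sufficiently small.

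The integral canonical model $\sS_K$ of $\Sh_K(G,X)$ over $\cO_{E,(\wp)}$ is the normalization of the closure of $\Sh_K(G,X)$ in a moduli scheme of polarized abelian schemes with prime-to-$p$ level structure (\cite{Vas99}, \cite{Kis10}, and \cite{KM16} for $p=2$). In particular, it is finite over this moduli scheme and carries an abelian scheme $\mathcal A$. Put $\sS_{K_p}=\varprojlim_{K^p}\sS_{K_pK^p}$. A $\Qb$-point has \emph{good reduction at $\iota_p$} if it extends to a point of the model over the valuation ring of $\Qb$ defined by $\iota_p$.

At a complex point $x=[h,g_f]$, the rational Hodge structure $H_1(\mathcal A_x,\Q)$ is identified with $(W,h)$. The cocharacter $\mu_h^{-1}$ acts on $W^\vee_\C=H^1(\mathcal A_x,\C)$ with weight $1$ on $H^{1,0}$ and weight $0$ on $H^{0,1}$. The $s_i$ define Hodge cycles, whose de Rham components $s_{i,\dR,x}$ are the values at $x$ of horizontal algebraic sections over $\Sh_K(G,X)$.

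For $z\in\sS_K(\Fpb)$, put $D_z=H^1_{\cris}(\mathcal A_z/\cO_L)[1/p]$. The Newton stratification is constructed from the following two facts; see \cite[\S2]{Kis10}, \cite[\S\S1.3--1.4]{Kis17} and \cite[\S1.3]{KMS22}.

\begin{itemize}
\item[(N1)] There are Frobenius-invariant tensors $s_{i,\cris,z}$ on $D_z$ with the following property. For every finite extension $L'/L$ and every lift $x\in\sS_K(\cO_{L'})$ of $z$, the functorial isomorphism $D_z\otimes_LL'\simeq H^1_{\dR}(\mathcal A_x/L')$ of Berthelot and Ogus \cite{BO83} sends $s_{i,\cris,z}$ to $s_{i,\dR,x}$.
\item[(N2)] There is an isomorphism $W^\vee_L\simeq D_z$ sending $s_i$ to $s_{i,\cris,z}$. It turns Frobenius into $b_z\sigma$ with $b_z\in G(L)$. The class $[b_z]$ is independent of choices and lies in $B(G_{\Qp},X)$.
\end{itemize}

The class $[b_z]$ is the \emph{$F$-isocrystal} of $z$, and the Newton strata are the fibres of $z\mapsto[b_z]$.

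\subsection{Reduction of special points}
The next lemma is the Shimura--Taniyama formula in the language of Shimura data.

\begin{lem}\label{lem:reduction}
Let $(T,h)$ be a special sub-datum and $g_f\in G(\A_f)$. The point $x=[h,g_f]_K$ has good reduction at $\iota_p$. If $z$ is its reduction, then $\nu_{b_z}$ is geometrically conjugate in $G$ to $(\mu_h^{-1})^\diamond\in X_*(T)_\Q$.
\end{lem}

\textsc{Proof.}
Choose a maximal $\Q$-torus of $\mathrm{GL}(W)$ containing $T$. It is the unit group of an \'etale algebra $P\subset\mathrm{End}(W)$ of degree $\dim W$. Since $P$ commutes with $h$, it acts on $A=\mathcal A_x$ up to isogeny, so $A$ has complex multiplication. The special point $x$ is defined over a number field, and after enlarging this field $A$ has good reduction \cite[Thm.~6]{ST68}. The polarization and the prime-to-$p$ level structure extend to the abelian scheme. Hence the image of $x$ in the moduli scheme of \ref{ss:model} is integral at $\iota_p$. As $\sS_K$ is finite over that scheme, so is $x$.

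Write $W^\vee_\C=\bigoplus_\tau\ell_\tau$ as the sum of the eigenlines of $P$, indexed by $\tau\in\Hom(P,\Qb)$. The CM type $\Phi$ of $A$ is the set of $\tau$ with $\ell_\tau\subset H^{1,0}$. Thus $\mu_h^{-1}$ has weight $1$ on $\ell_\tau$ for $\tau\in\Phi$, and weight $0$ otherwise. The $\Gamma(p)$-orbits $\Sigma_v\subset\Hom(P,\Qb)$ correspond to the field factors $P_v$ of $P\otimes\Qp$. Averaging, we find that $(\mu_h^{-1})^\diamond$ acts on $\ell_\tau$, for $\tau\in\Sigma_v$, with weight
\[
r_v=|\Phi\cap\Sigma_v|\,/\,|\Sigma_v| .
\]
By the Shimura--Taniyama formula \cite[Lemme~5]{Tat71}, the summand of $D_z$ on which $P\otimes\Qp$ acts through $P_v$ is isoclinic of the same slope $r_v$. (The corresponding $p$-divisible group has height $|\Sigma_v|$ and dimension $|\Phi\cap\Sigma_v|$. It is isoclinic because a field of degree equal to its height acts on it.)

Choose an embedding $\overline L\hookrightarrow\C$ whose composite with $\iota_p$ is the inclusion of $\Qb$. By (N1), the comparison isomorphisms
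\[
W^\vee_\C\simeq H^1_{\dR}(A/\C)\simeq D_z\otimes_L\C
\]
respect the tensors. They are also $P$-linear, so they carry the grading defined by $(\mu_h^{-1})^\diamond$ to the slope grading. Their composite differs from the isomorphism in (N2) by an element of $G(\C)$. Since $G$ acts faithfully on $W^\vee$, this element conjugates $(\mu_h^{-1})^\diamond$ to $\nu_{b_z}$.
\qed

\section{Special points with a given $F$-isocrystal}

\subsection{From a $p$-adic torus to a special sub-datum}
We use two classical theorems on a simply connected semisimple group $\Gsc$ over $\Q$. The \emph{Hasse principle} says that $H^1(\Q,\Gsc)\to H^1(\R,\Gsc)$ is injective \cite[Thm.~6.6]{PR94}. \emph{Weak approximation} says that $\Gsc(\Q)$ is dense in $\Gsc(\Qp)$ \cite[\S7.3]{PR94}. We also need an elementary fact about tori.

\begin{lem}\label{lem:cores}
Let $S$ be a $\Q$-torus with $S(\R)$ compact. Every $\xi\in H^1(\R,S)$ is the image of a class in $H^1(\Q,S)$ that is trivial in $H^1(\Qp,S)$.
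\end{lem}

\textsc{Proof.}
Let $F'\subset\C$ be a Galois number field that splits $S$ and contains $\sqrt{-1}$. Put $F=F'\cap\R$, and let $v_0$ be the given real place of $F$. Since $\iota$ acts on $X_*(S)$ as $-1$, the torus $S_F$ is a power of the norm-one torus $U$ of $F'/F$. By Hilbert's Theorem 90,
\[
H^1(k,U)=k^\times/\mathrm{Nm}\big((F'\otimes_Fk)^\times\big),
\]
functorially in the field $k\supset F$. For a completion $k=F_v$ the group of norms contains the squares, so it is open. Weak approximation in the field $F$ therefore gives a class in $H^1(F,S)$ that equals $\xi$ at $v_0$ and is trivial at all other places above $\infty$ or $p$.

Take its corestriction to $\Q$. The localization of a corestriction at a place of $\Q$ is the sum of the local corestrictions from the places above it. Here this sum is $\xi$ at $\infty$ and $0$ at $p$.
\qed

\begin{prop}\label{prop:global}
Let $(G,X)$ be a Shimura datum and $K_p\subset G(\Qp)$ an open subgroup. Let $T'\subset G_{\Qp}$ be a maximal torus and $\mu'\in X_*(T')\cap c(G,X)$. Then there are a special sub-datum $(T,h)$ and an element $k\in K_p$ with
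\[
(T_{\Qp},\mu_h^{-1})=\Int(k)(T',\mu').
\]
\end{prop}

\textsc{Proof.}
\textbf{Step 1.} Choose $h_1\in X$ and a maximal torus $T_\infty\subset G_\R$ through which $h_1$ factors. Let $\mathfrak g=\mathrm{Lie}\,G$. If $\mathfrak t$ is a Cartan subalgebra and $Y\in\mathfrak t$ is regular, then $\mathfrak g=\mathfrak t+[\mathfrak g,Y]$. By the implicit function theorem, the $G(\R)$-conjugates of the regular elements of $\mathrm{Lie}\,T_\infty$ form an open subset of $\mathfrak g_\R$. In the same way, the $K_p$-conjugates of the regular elements of $\mathrm{Lie}\,T'$ form an open subset of $\mathfrak g_{\Qp}$.

As $\mathfrak g$ is dense in $\mathfrak g_\R\times\mathfrak g_{\Qp}$, some $Y\in\mathfrak g$ lies in both sets. Its centralizer is a maximal $\Q$-torus $T_1$. After conjugating $h_1$ by $G(\R)$ and $(T',\mu')$ by $K_p$, we may assume that $(T_1,h_1)$ is a special sub-datum and that $(T_1)_{\Qp}=T'$. Now $\mu'$ and $\mu_{h_1}^{-1}$ are cocharacters of $T_1$ in the same Weyl orbit.

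\textbf{Step 2.} Let $S$ be the inverse image of $T_1$ in $\Gsc$. The Cartan involution $\Int(h_1(i))$ of $G^{\mathrm{ad}}_\R$ is trivial on the image of $T_1$, so $S(\R)$ is compact. Choose $n\in\Gsc(\C)$ normalizing $S$ with $\Int(n)\mu_{h_1}^{-1}=\mu'$. Complex conjugation acts on $X_*(S)$ as $-1$, so it commutes with the Weyl group. Hence $n$ and $\iota(n)$ represent the same Weyl element, and $\iota\mapsto n\,\iota(n)^{-1}$ is a cocycle with values in $S(\C)$.

By Lemma~\ref{lem:cores}, its class comes from a cocycle $a:\Gal(\Qb/\Q)\to S(\Qb)$ whose class is trivial at $p$. The image of $a$ in $H^1(\R,\Gsc)$ is trivial. By the Hasse principle, $a_\tau=u^{-1}\tau(u)$ for some $u\in\Gsc(\Qb)$. Since $a_\tau$ centralizes $T_1$, the restriction of $\Int(u)$ to $T_1$ is defined over $\Q$. Let $T$ be its image.

At $\infty$ we have $u^{-1}\iota(u)=sn\,\iota(sn)^{-1}$ for some $s\in S(\C)$, which says that $usn\in\Gsc(\R)$. So $h=\Int(usn)h_1$ lies in $X$. It factors through $T_\R$, and
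\[
\mu_h^{-1}=\Int(us)\mu'=\Int(u)\mu'.
\]
At $p$ there is $t\in S(\Qpb)$ with $u^{-1}\tau(u)=t\,\tau(t)^{-1}$ for all $\tau\in\Gamma(p)$. Then $y=ut$ lies in $\Gsc(\Qp)$, and $(T_{\Qp},\mu_h^{-1})=\Int(y)(T',\mu')$. By weak approximation there is $\gamma\in\Gsc(\Q)$ such that $\gamma y$ maps into $K_p$. The special sub-datum $\Int(\gamma)(T,h)$ has the required property.
\qed

\subsection{Construction of the $p$-adic torus}
We return to the notation of Section 2, so that $G$ is now the generic fibre of a reductive group scheme $\cG$ over $\Zp$. The following lemma is the key point of the article.

\begin{lem}\label{lem:descent}
Let $H\subset\widetilde\Omega$ be a subgroup and $\pi=\pi_H$. Let $\nu\in V^H$ be dominant and let $\lambda\in X_*(T_0)$ be minuscule. Suppose that
\[
\pi(\lambda)-\nu=\sum_{\alpha\in\Delta}n_\alpha\,\pi(\alpha^\vee)\qquad\text{with }n_\alpha\in\Z_{\ge0}.
\]
Then $\nu=\pi(w\lambda)$ for some $w\in\Omega$.
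\end{lem}

\textsc{Proof.}
We argue by induction on $\sum n_\alpha$. Put $d=\pi(\lambda)-\nu\in V^H$. If $d=0$, take $w=1$. Otherwise
\[
0<(d,d)=\sum_\alpha n_\alpha\,(d,\pi(\alpha^\vee))=\sum_\alpha n_\alpha\,(d,\alpha^\vee),
\]
so there is $\alpha\in\Delta$ with $n_\alpha\ge1$ and $(d,\alpha^\vee)>0$. Since $\nu$ is dominant,
\[
(\lambda,\pi(\alpha^\vee))=(\pi(\lambda),\alpha^\vee)=(d,\alpha^\vee)+(\nu,\alpha^\vee)>0 .
\]
But $\pi(\alpha^\vee)$ is the mean of the $H$-orbit of $\alpha^\vee$. Hence some coroot $\beta^\vee$ in this orbit has $(\lambda,\beta^\vee)>0$. As $\lambda$ is minuscule, $\langle\beta,\lambda\rangle=1$. Therefore $s_\beta\lambda=\lambda-\beta^\vee$ and
\[
\pi(s_\beta\lambda)-\nu=d-\pi(\alpha^\vee).
\]
So the minuscule cocharacter $s_\beta\lambda$ satisfies the hypothesis with $n_\alpha$ lowered by one.
\qed

\begin{prop}\label{prop:local}
Let $\mu\in X_*(T_0)$ be dominant and minuscule, and let $[b]\in B(G,\mu)$. There are an unramified maximal torus $T'\subset G$, whose hyperspecial subgroup lies in $\cG(\Zp)$, and a conjugate $\mu'\in X_*(T')$ of $\mu$ such that $\mu'(p)\in[b]$.
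\end{prop}

\textsc{Proof.}
Let $\nu$ be the Newton point of $[b]$. Its centralizer $M$ is a Levi subgroup of $G$, with $\sigma$-stable set of simple roots $J=\{\alpha\in\Delta:\langle\alpha,\nu\rangle=0\}$. Let $H\subset\widetilde\Omega$ be generated by $\sigma$ and the $s_\alpha$ with $\alpha\in J$, and put $\pi=\pi_H$. Then $\nu\in V^H$, and
\[
\ker\pi=(1-\sigma)V+\sum_{\alpha\in J}\R\alpha^\vee=\ker\big(V\to\pi_1(M)_{\Gamma(p)}\otimes\R\big).
\]

\textbf{Step 1.} We show that $\nu=\pi(\lambda)$ for some $\lambda\in\Omega\mu$.

Let $I$ be a set of representatives for the $\sigma$-orbits in $\Delta\smallsetminus J$. For a simple root $\alpha'$, the vector $\pi(\alpha'^\vee)$ is either zero or equal to $\pi(\alpha^\vee)$ for some $\alpha\in I$. The vectors $\pi(\alpha^\vee)$, $\alpha\in I$, are linearly independent. Indeed, if $\sum_Ic_\alpha\alpha^\vee\in\ker\pi$, then $\sum_Ic_\alpha(\alpha^\vee)^\diamond$ lies in the span of the coroots of $J$, and this forces all $c_\alpha$ to vanish. Applying $\pi$ to the inequality that defines $B(G,\mu)$, we get
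\[
\pi(\mu)-\nu=\pi(\mu^\diamond-\nu)=\sum_{\alpha\in I}n_\alpha\,\pi(\alpha^\vee),\qquad n_\alpha\in\R_{\ge0}.
\]

We claim that the $n_\alpha$ are integers. By (K1) we may choose $b$ in its class with $\nu_b=\nu$. Then $\nu=\Int(b)\sigma(\nu)=\Int(b)\nu$, so $b\in M(L)$. Let $\lambda_0\in X_*(T_0)$ be a lift of $\kappa_M(b)$. By (K3) for $M$, we have $\pi(\lambda_0)=\nu$. By functoriality, $\lambda_0$ also lifts $\kappa_G(b)=\mu^\natural$, so
\[
\mu-\lambda_0\in(1-\sigma)X_*(T_0)+\sum_{\alpha\in\Delta}\Z\alpha^\vee .
\]
Applying $\pi$ gives $\pi(\mu)-\nu\in\sum_{\alpha\in I}\Z\,\pi(\alpha^\vee)$, and the claim follows from linear independence. Lemma~\ref{lem:descent} now provides $\lambda$.

\textbf{Step 2.} By Lemma~\ref{lem:Coxeter}, there is $c\in\Omega$ with $V^{c\sigma}=V^H$. The average over the cyclic group $\langle c\sigma\rangle$ is then equal to $\pi$, since both are the orthogonal projection onto this subspace.

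Represent $c$ by an element $\dot c\in\cG(\cO_L)$ normalizing $T_0$. Lang's theorem and successive approximation give $g\in\cG(\cO_L)$ with $g^{-1}\sigma(g)=\dot c$. The torus $g(T_0)_Lg^{-1}$ is $\sigma$-stable, so it descends to a maximal torus $T'$ of $G$. This torus splits over $L$, so it is unramified. Its hyperspecial subgroup is bounded in $T'(L)$, and is therefore contained in
\[
g\,\mathcal T_0(\cO_L)\,g^{-1}\cap G(\Qp)\subset\cG(\cO_L)\cap G(\Qp)=\cG(\Zp).
\]

Put $\mu'=\Int(g)\lambda\in X_*(T')$. For $v\in V$ we have $\sigma(\Int(g)v)=\Int(g)(c\sigma v)$, whence
\[
\mu'^{\diamond}=\Int(g)\pi(\lambda)=\Int(g)\nu .
\]
By (K2), the class of $\mu'(p)$ has Newton point $\nu$, and $\kappa_G(\mu'(p))=\mu^\natural$. By (K4), it is $[b]$.
\qed

\begin{rem}\label{rem:Mazur}
(1) In the notation of the proof, $g^{-1}\mu'(p)\sigma(g)=\lambda(p)\dot c$. So $[b]$ meets $\cG(\cO_L)\mu(p)\cG(\cO_L)$, that is, the affine Deligne--Lusztig variety $X_\mu(b)$ is non-empty. This is the case of Wintenberger's theorem that is assumed in \cite{Lee16}.

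(2) Minuscularity is used in Lemma~\ref{lem:descent} only to keep $\lambda-\beta^\vee$ in the Weyl orbit. In general $\lambda-\beta^\vee$ lies on the segment from $\lambda$ to $s_\beta\lambda$. For any dominant $\mu$, the same induction therefore gives $\nu=\pi(\lambda)$ with $\lambda$ in the convex hull of $\Omega\mu$ and congruent to $\mu$ modulo the coroot lattice. This may be compared with \cite[Thm.~1.2]{Gas10}.
\end{rem}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:main}
Let $(G,X)$ be a Shimura datum with $G_{\Qp}$ unramified, let $K_p\subset G(\Qp)$ be hyperspecial, and fix $\iota_p:\Qb\hookrightarrow\Qpb$. For each $[b]\in B(G_{\Qp},X)$ there is a special sub-datum $(T,h)$ with the following properties.
\begin{itemize}
\item[(1)] The torus $T_{\Qp}$ is unramified, its hyperspecial subgroup is contained in $K_p$, and $\mu_h^{-1}(p)\in G(\Qp^{\nr})$ represents $[b]$.
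\item[(2)] Suppose that $(G,X)$ is of Hodge type, and let $g_f\in G(\A_f)$. At level $K_p$, and at every sufficiently small level $K_pK^p$, the point $[h,g_f]$ has good reduction at $\iota_p$, and the $F$-isocrystal of its reduction is $[b]$.
\end{itemize}
In particular, in the Hodge-type case all Newton strata indexed by $B(G_{\Qp},X)$ are non-empty.
\end{thm}

\textsc{Proof.}
Write $K_p=\cG(\Zp)$, and let $(T',\mu')$ be given by Proposition~\ref{prop:local}. By Proposition~\ref{prop:global} there is a special sub-datum $(T,h)$ with $(T_{\Qp},\mu_h^{-1})=\Int(k)(T',\mu')$ for some $k\in K_p$. Conjugation by $k$ preserves $K_p$, and it preserves $[b]$ because $\sigma(k)=k$. This proves (1).

For (2), take first $K=K_pK^p$. By Lemma~\ref{lem:reduction}, the point $[h,g_f]_K$ has good reduction $z$, and $\nu_{b_z}$ is conjugate to $(\mu_h^{-1})^\diamond$. By (1) and (K2), the classes $[b_z]$ and $[b]$ thus have the same Newton point. Both lie in $B(G_{\Qp},X)$, so $\kappa_G$ takes the value $\mu^\natural$ on both. They are equal by (K4). Finally, the integral extensions at the various levels $K_pK^p$ are unique, hence compatible, and they define a point of $\sS_{K_p}$.
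\qed

\medskip
The following criterion is \cite[Cor.~4.3.2]{Lee16}. It extends a result of Wedhorn \cite{Wed99}, and the necessity is due to B\"ultel \cite{Bul01}.

\begin{cor}\label{cor:ordinary}
Let $(G,X)$ be of Hodge type and $K_p$ hyperspecial. Then $\mathcal A_z$ is ordinary for some $z\in\sS_K(\Fpb)$ if and only if $E_\wp=\Qp$.
\end{cor}

\textsc{Proof.}
Let $\mu$ be the dominant representative of $c(G,X)$. The condition $E_\wp=\Qp$ means that $\mu^\diamond=\mu$. If it holds, the class $[\mu(p)]\in B(G_{\Qp},X)$ has slopes $0$ and $1$ on $W^\vee$, and it occurs by Theorem~\ref{thm:main}.

Conversely, let $\nu$ be the Newton point of an ordinary point. Give $V$ the invariant inner product for which $|v|^2$ is the sum of the squares of the weights of $v$ on $W^\vee$, counted with multiplicity. Then $|\nu|^2=\frac12\dim W=|\mu|^2$. Since $\nu$ is dominant and $\mu^\diamond-\nu$ is a non-negative combination of simple coroots, $|\nu|^2\le(\nu,\mu^\diamond)\le|\nu|\,|\mu^\diamond|$. So $|\mu^\diamond|\ge|\mu|$. As $\mu^\diamond$ is an orthogonal projection of $\mu$, the two are equal.
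\qed

\appendix

\section{A lemma on twisted Coxeter elements}

We keep the notation of \ref{ss:roots}. The following fact goes back to Springer \cite[Lem.~7.4]{Spr74}, and we include its proof.

\begin{applem}\label{lem:Coxeter}
Let $J\subset\Delta$ be $\sigma$-stable, and let $H$ be generated by $\sigma$ and the $s_\alpha$ with $\alpha\in J$. Choose representatives $\alpha_1,\dots,\alpha_m$ for the $\sigma$-orbits in $J$, and put $c=s_{\alpha_1}\cdots s_{\alpha_m}$. Then $V^{c\sigma}=V^H$.
\end{applem}

\textsc{Proof.}
Since $c\sigma\in H$, we have $V^H\subset V^{c\sigma}$. Conversely, suppose that $c\sigma v=v$. Put $v_m=\sigma v$ and $v_{i-1}=s_{\alpha_i}v_i$, so that $v_0=v$. Each difference $v_i-v_{i-1}$ has the form $a_i\alpha_i^\vee$, and $\sigma v-v=\sum_ia_i\alpha_i^\vee$. Averaging over $\sigma$ gives $\sum_ia_i(\alpha_i^\vee)^\diamond=0$. The $\alpha_i$ lie in distinct orbits, so all $a_i$ vanish and all $v_i$ equal $v$. Hence $v$ is fixed by $\sigma$ and by each $s_{\alpha_i}$, and these elements generate $H$.
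\qed

\end{document}
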